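\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Lk}{{\mathcal L}}
\newcommand{\Om}{\Omega}
\newcommand{\es}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Double zeros of power series]
{Double zeros of $\{-1,0,1\}$ power series \\ without a computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om_2$ be the set of multiple zeros in $(0,1)$ of power series with
constant term $1$ and coefficients in $\{-1,0,1\}$. By a computer search,
Shmerkin and Solomyak determined $\min\Om_2$ to within $10^{-7}$ and found
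five explicit gaps in $\Om_2$. We prove their theorem using a convexity lemma
and tables that can be checked on a pocket calculator. One endpoint in the
arXiv version of the theorem has to be lowered by $2\times10^{-7}$; we show
that the interval printed there contains a double zero.
\end{abstract}


\maketitle

\section{Introduction} \label{sec:intro}

Put
$$
\Bk=\Bigl\{1+\sum_{n=1}^\infty a_nx^n:\ a_n\in\{-1,0,1\}\Bigr\}.
$$
Call $r$ a {\em double zero} of $f$ if $f(r)=f'(r)=0$, and write $\Om_2$ for
the set of all double zeros in $(0,1)$ of members of $\Bk$. The class $\Bk$
is compact under coefficientwise convergence, so $\Om_2$ is closed in $(0,1)$.
It is also bounded away from $0$, and we denote its least element by
$\alpha_2$.

Shmerkin and Solomyak \cite{SS} proved that $0.6684755<\alpha_2<0.6684757$ and
that $\Om_2$ is disconnected, and they listed five intervals lying in
different components of its complement. We give a simpler proof of this result
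(see Theorem~\ref{th-main}). One correction is necessary. The second interval
in the arXiv version of \cite{SS} is $(0.668632,0.668654)$, and we show that
it meets $\Om_2$. We prove the theorem with $0.6686538$ as the right endpoint
of this interval and with all other numbers unchanged.

Double zeros are the obstruction to the transversality method for Bernoulli
convolutions \cite{Sol,PS}. The bound $\alpha_2>0.649$ comes from allowing
arbitrary coefficients in $[-1,1]$; see \cite{Sol,BBBP}. To go substantially
further one must use that the coefficients are integers. In \cite{SS} this is
done by a C++ program, derived from an algorithm of Bandt \cite{Bandt}, which
divides each interval into small pieces and searches the tree of coefficients
over each piece to depth at most $50$. The points of $\Om_2$ between the gaps
are obtained from polynomials of degree about $50$ produced by that program.
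Espigul\'e \cite{Esp} has recently proved the conjecture of \cite{SS} that
$\Om_2$ has infinitely many components. That proof includes a certificate for
the minimum, and it is computer-assisted as well.

Our proof has two main ingredients. First, a series with a double zero
$r\le0.67$ is convex on $[0.649,0.67]$. Hence a whole gap can be treated at
its endpoints, with no subdivision. Second, we write the series as $1/(1-x)$
minus a sum of powers of $x$, and branch on the next exponent rather than on
the next coefficient. Up to errors controlled by convexity, the value and the
derivative at a test point prescribe the total mass and the mean exponent of
the remaining powers. The next power cannot exceed the mass, and its exponent
cannot exceed the mean. This leaves at most three choices at each step, and
usually one or none. A finite calculation remains, but it has only $88$ rows
and is printed in full. The same rows locate the double zeros between the
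gaps.

Several ideas are borrowed. Combining $f$ and $f'$ into $xf'-sf$ is the method
of $(*)$-functions from \cite{Sol,PS,BBBP}. Pruning a tree of initial segments
goes back to \cite{Bandt,SS}. Lemma~\ref{lem-greedy} is a variant of the
greedy construction in \cite[Section 3]{SS}, and the passage to complementary
digits in Lemma~\ref{lem-test}(iii) is the usual symmetry between greedy and
lazy expansions \cite{EJK}. Everything we use is proved below.

Section 2 introduces the notation and states the theorem and the convexity
lemma. Section 3 gives a criterion for an interval to contain a double zero.
Section 4 contains the tables and the proof of the theorem. The convexity
lemma is proved in Section 5.

\section{Preliminaries on words and statement of results}

A {\em word} is a finite or infinite nondecreasing sequence of positive
integers in which no integer occurs more than twice. Each $f\in\Bk$ can be
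written uniquely as
$$
f(x)=\frac1{1-x}-\sum_i x^{k_i},
$$
where $k_1\ k_2\ldots$ is a word: the integer $k$ occurs $1-a_k$ times. We say
that $f$ {\em begins with} a finite word $w$ if $w$ is an initial segment of
this word. For a finite word $w$ let
$$
M_w(x)=\frac1{1-x}-\sum_{k\in w}x^k,\qquad
N_w(x)=xM_w'(x)=\frac x{(1-x)^2}-\sum_{k\in w}kx^k,
$$
where entries are counted with multiplicity. Note that $M_w\in\Bk$. Appending
an entry $k$ to $w$ subtracts $x^k$ from $M_w$ and $kx^k$ from $N_w$. We
abbreviate
$$
U=1\ 1\ 2\ 2\ 3\ 3,\qquad V=U\ 5\ 8\ 11,\qquad W=U\ 5\ 8\ 12\ 13 .
$$

Let $y_0=0.6684755$, and let $I_j=[x_j,y_j]$ be the following intervals:
$$
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
x_j&0.668478&0.668632&0.669282&0.669327&0.669343\\
y_j&0.668489&0.6686538&0.669306&0.669333&0.669352
\end{array}
$$

\begin{theorem} \label{th-main}
{\bf (i)} $0.6684755<\alpha_2<0.6684757$.

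{\bf (ii)} The intervals $I_1,\ldots,I_5$ are contained in five different
components of $(0,1)\setminus\Om_2$. In particular, $\Om_2$ is disconnected.

{\bf (iii)} $\Om_2$ meets the interval $(0.6686538,0.668654)$.
\end{theorem}

\begin{remark}
Parts (i) and (ii) are Theorem 2.5 of the arXiv version of \cite{SS}, except
that the intervals there are open and $y_2$ is given as $0.668654$. By (iii),
the statement is false with that value, and our value is within
$2\times10^{-7}$ of the best possible one. We have not compared this endpoint
with the journal version.
\end{remark}

Put $\delta=3\times10^{-7}$. We say that $f\in\Bk$
\begin{align*}
&\text{{\em rises} at $x$ if}\quad xf'(x)\ge36f(x)\ge0,\\
&\text{{\em falls} at $x$ if}\quad f'(x)\le0\le f(x)\le\delta .
\end{align*}
The next lemma converts a double zero at an unknown point into information at
points of our choice. Its proof is in Section 5.

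\begin{lemma} \label{lem-convex}
Suppose that $f\in\Bk$ has a double zero $r\in(0,0.67]$. Then $f$ begins with
$1\ 1\ 2\ 2\ 3$, rises at every point of $[r,0.67]$, and falls at every point
of $[r-10^{-4},r]$.
\end{lemma}

We shall also use the trivial bounds, valid for $f\in\Bk$ and $0\le x\le0.67$,
\begin{equation} \label{eq-triv}
|f''(x)|\le\frac2{(1-x)^3}<56,\qquad |f'''(x)|\le\frac6{(1-x)^4}<506 .
\end{equation}

\section{Existence of double roots} \label{sec:exist}

In this section $\frac12<a<b\le0.67$, and $w$ is a finite word with last entry
$n$.

\begin{lemma} \label{lem-greedy}
Suppose that $M_w\ge0$ on $[a,b]$ and that $M_w(x)<x^n$ for some $x\in[a,b]$.
Then some $f\in\Bk$ beginning with $w$ satisfies $\min_{[a,b]}f=0$.
\end{lemma}

{\em Proof.} If $M_w$ vanishes somewhere in $[a,b]$, take $f=M_w$. Otherwise
let $k>n$ be the least integer such that $M_w(x)\ge x^k$ throughout $[a,b]$.
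At some point $x\in[a,b]$ we have $M_w(x)<x^{k-1}$, and so
$M_w(x)-x^k<x^{k-1}-x^k<x^k$. Thus the longer word $w\,k$ again satisfies the
hypotheses. If this process never stops, it defines an infinite word. The
corresponding series $f$ is nonnegative on $[a,b]$, and $\min_{[a,b]}f<b^k$
for arbitrarily large $k$. \qed

\begin{cor} \label{cor-exist}
Suppose that
\begin{equation} \label{eq-exist}
N_w(a)\ge0,\qquad 28(b-a)^2\le M_w(a)<a^n,
\end{equation}
and that no series beginning with $w$ rises at $a$ or falls at $b$. Then some
series beginning with $w$ has a double zero in $(a,b)$.
\end{cor}

{\em Proof.} By (\ref{eq-triv}), (\ref{eq-exist}) and Taylor's formula,
$M_w\ge0$ on $[a,b]$. Let $f$ be given by Lemma~\ref{lem-greedy}. If $f(a)=0$,
then $f'(a)\ge0$ and $f$ rises at $a$. If $f(b)=0$, then $f'(b)\le0$ and $f$
falls at $b$. Both are excluded, so the minimum value $0$ is attained at an
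interior point. \qed

\section{Existence of gaps} \label{sec:gaps}

All the exclusions come from the following lemma.

\begin{lemma} \label{lem-test}
Let $f\in\Bk$ begin with $w$, and let $k_1\le k_2\le\ldots$ be the remaining
entries of its word. Fix $x\in(0,1)$ and write $M=M_w(x)$, $N=N_w(x)$.

{\bf (i)} Suppose that $f$ rises at $x$, that $M>0$, and that $\mu:=N/M<36$.
Then $k_1$ exists, and
$$
x^{k_1}\le M,\qquad k_1\le\mu .
$$

{\bf (ii)} Suppose that $f$ falls at $x$. Then for every integer $s\ge1$,
$$
\sigma:=\frac{2x^{s+1}}{(1-x)^2}+sM-N\ \ge\ \sum_{k_i<s}(s-k_i)x^{k_i}\ \ge\ 0 .
$$

{\bf (iii)} Suppose that $f$ falls at $x$, and that $n$ is larger than every
entry of $w$ and no larger than any $k_i$. Form the {\em complementary word},
in which each $h\ge n$ occurs $1+a_h$ times. For a finite initial segment $v$
of it, put
$$
H=\frac{2x^n}{1-x}-M-\sum_{h\in v}x^h,\qquad
K=\frac{2x^n}{1-x}\Bigl(n+\frac x{1-x}\Bigr)-N-\sum_{h\in v}hx^h .
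$$
Then $H\ge-\delta$. If $H,K>0$, then the complementary word has a next entry
$h_1$ after $v$, and
$$
x^{h_1}\le H+\delta,\qquad h_1\le\nu:=K/H .
$$
\end{lemma}

{\em Proof.} Since $M_w(t)-f(t)=\sum t^{k_i}$, for every real $s$ we have
\begin{equation} \label{eq-mass}
\sum x^{k_i}=M-f(x),\qquad
\sum(k_i-s)x^{k_i}=N-sM-\bigl(xf'(x)-sf(x)\bigr).
\end{equation}

(i) For $s=\mu$ the second sum is at most $(\mu-36)f(x)\le0$. If there were no
$k_i$, then $f(x)=M>0$ and the empty sum would be negative. So $k_1$ exists
and $k_1\le\mu$. The first identity gives $x^{k_1}\le M$.

(ii) The second sum in (\ref{eq-mass}) is now at least $N-sM$. Its positive
terms add up to at most $2\sum_{k>s}(k-s)x^k=2x^{s+1}/(1-x)^2$.

(iii) Let $h_1\le h_2\le\ldots$ be the entries that follow $v$. Comparing
coefficients gives
$$
f(t)=M_w(t)-\frac{2t^n}{1-t}+\sum_{h\in v}t^h+\sum t^{h_i}.
$$
Hence $\sum x^{h_i}=H+f(x)$, which lies in $[H,H+\delta]$. This proves
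$H\ge-\delta$. If $H,K>0$, it also shows that $h_1$ exists and that
$x^{h_1}\le H+\delta$. Finally, $\sum(h_i-\nu)x^{h_i}=xf'(x)-\nu f(x)\le0$, so
$h_1\le\nu$. \qed

\medskip

In the tables, $M,N,H,K,\sigma$ and the powers of $x$ are given in units of
$10^{-6}$. Entries are correct to within one unit in the last digit shown.
Each is an explicit rational number, and a row for a longer word comes from
its parent row by subtracting $x^k$ and $kx^k$. An absolute accuracy of
$10^{-9}$ in $M,N,H,K$ suffices for every comparison, so a twelve-digit
calculator is enough.

Define the following lists of words:
\begin{align*}
\Lk_6&=\{1\ 1\ 2\ 2\ 3\},\\
\Lk_5&=\Lk_4\cup\{W\ 17\ 20\ 21,\quad W\ 17\ 20\ 22\ 23\},\\
\Lk_4&=\Lk_3\cup\{W\ 17\ 19\},\\
\Lk_3&=\{U\ 5\ 9\ 9,\quad V,\quad W\ 16\},\\
\Lk_2&=\{V\ 15,\quad V\ 16\ 17\ 20\},\\
\Lk_1&=\{V\ 15\ 19\ 22\},\qquad \Lk_0=\es .
\end{align*}

\begin{prop} \label{prop-rise}
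Let $0\le j\le5$. If $f\in\Bk$ begins with a word in $\Lk_{j+1}$ and rises at
$y_j$, then $f$ begins with a word in $\Lk_j$.
\end{prop}

{\em Proof.} We apply Lemma~\ref{lem-test}(i) repeatedly with $x=y_j$; see
Tables~\ref{tab-1} and~\ref{tab-2}. In the row of a word $w$, the number $p$
is the least integer such that $w\,p$ is a word and $x^p\le M$. If $f$ begins
with $w$ and rises at $x$, its next entry lies in $[p,\mu]$. The last column
lists the integers in this interval, and a dash means that there are none.
Each listed extension either has its own row further down the same block, or
is printed in bold and belongs to $\Lk_j$. Every word of
$\Lk_{j+1}\setminus\Lk_j$ has an initial segment (possibly the word itself)
with a row in the block for $y_j$. Following the rows from there proves the
claim. \qed

\begin{table}[tp]
\small
\caption{Series that rise at $x=y_5=0.669352$.} \label{tab-1}
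\begin{tabular}{|l|r|r|r|r|l|}
\hline
$w$ & $M$ & $N$ & $p$ & $\mu$ & next entry\\ \hline
1 1 2 2 3 & 489704.90 & 2091909.07 & 3 & 4.27 & 3, 4\\
1 1 2 2 3 4 & 288972.13 & 1288978.02 & 4 & 4.46 & 4\\
1 1 2 2 3 4 4 & 88239.37 & 486046.96 & 7 & 5.51 & --\\
$U$ & 189813.71 & 1192235.52 & 5 & 6.28 & 5, 6\\
$U$ 6 & 99878.99 & 652627.19 & 6 & 6.53 & 6\\
$U$ 6 6 & 9944.27 & 113018.87 & 12 & 11.37 & --\\
$U$ 5 & 55452.84 & 520431.14 & 8 & 9.39 & 8, 9\\
$U$ 5 9 & 28482.21 & 277695.47 & 9 & 9.75 & {\bf 9}\\
$U$ 5 8 & 15159.20 & 198082.00 & 11 & 13.07 & {\bf 11}, 12, 13\\
$U$ 5 8 13 & 9745.31 & 127701.45 & 13 & 13.10 & 13\\
$U$ 5 8 13 13 & 4331.42 & 57320.89 & 14 & 13.23 & --\\
$U$ 5 8 12 & 7070.94 & 101022.95 & 13 & 14.29 & 13, 14\\
$U$ 5 8 12 14 & 3447.15 & 50289.79 & 15 & 14.59 & --\\
$W$ & 1657.05 & 30642.40 & 16 & 18.49 & {\bf 16}, 17, 18\\
$W$ 18 & 929.64 & 17548.93 & 18 & 18.88 & 18\\
$W$ 18 18 & 202.22 & 4455.46 & 22 & 22.03 & 22\\
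$W$ 18 18 22 & 56.21 & 1243.11 & 25 & 22.12 & --\\
$W$ 17 & 570.31 & 12167.73 & 19 & 21.34 & {\bf 19}, 20, 21\\
$W$ 17 21 & 352.16 & 7586.68 & 21 & 21.54 & 21\\
$W$ 17 21 21 & 134.02 & 3005.63 & 23 & 22.43 & --\\
$W$ 17 20 & 244.40 & 5649.63 & 21 & 23.12 & {\bf 21}, 22, 23\\
$W$ 17 20 23 & 146.67 & 3401.70 & 23 & 23.19 & 23\\
$W$ 17 20 23 23 & 48.93 & 1153.77 & 25 & 23.58 & --\\
$W$ 17 20 22 & 98.39 & 2437.28 & 23 & 24.77 & {\bf 23}, 24\\
$W$ 17 20 22 24 & 32.97 & 867.20 & 26 & 26.30 & 26\\
$W$ 17 20 22 24 26 & 3.657 & 105.14 & 32 & 28.75 & --\\ \hline
\end{tabular}
\end{table}

\begin{table}[tp]
\small
\caption{Series that rise at $y_4,\ldots,y_0$.} \label{tab-2}
\begin{tabular}{|c|l|r|r|r|r|l|}
\hline
$x$ & $w$ & $M$ & $N$ & $p$ & $\mu$ & next entry\\ \hline
$y_4$ & $W$ 17 20 22 & 98.32 & 2095.08 & 23 & 21.31 & --\\
 & $W$ 17 20 21 & 26.23 & 727.11 & 27 & 27.72 & 27\\
 & $W$ 17 20 21 27 & 6.629 & 197.81 & 30 & 29.84 & --\\ \hline
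$y_3$ & $W$ 17 19 & 83.24 & 2086.67 & 24 & 25.07 & 24, 25\\
 & $W$ 17 19 25 & 39.53 & 993.82 & 26 & 25.14 & --\\
 & $W$ 17 19 24 & 17.93 & 519.18 & 28 & 28.96 & 28\\
 & $W$ 17 19 24 28 & 4.821 & 152.19 & 31 & 31.57 & 31\\
 & $W$ 17 19 24 28 31 & 0.892 & 30.37 & 35 & 34.06 & --\\ \hline
$y_2$ & $U$ 5 9 9 & 1482.07 & 21618.82 & 17 & 14.59 & --\\
 & $U$ 5 8 12 & 6972.83 & 87031.49 & 13 & 12.48 & --\\
 & $V$ & 3014.64 & 51479.01 & 15 & 17.08 & {\bf 15}, 16, 17\\
 & $V$ 17 & 1947.00 & 33329.23 & 17 & 17.12 & 17\\
 & $V$ 17 17 & 879.37 & 15179.45 & 18 & 17.26 & --\\
 & $V$ 16 & 1417.95 & 25931.94 & 17 & 18.29 & 17, 18\\
 & $V$ 16 18 & 704.07 & 13082.14 & 19 & 18.58 & --\\
 & $V$ 16 17 & 350.31 & 7782.16 & 20 & 22.21 & {\bf 20}, 21, 22\\
 & $V$ 16 17 22 & 207.61 & 4642.72 & 22 & 22.36 & 22\\
 & $V$ 16 17 22 22 & 64.91 & 1503.29 & 24 & 23.16 & --\\
 & $V$ 16 17 21 & 136.90 & 3300.42 & 23 & 24.11 & 23, 24\\
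 & $V$ 16 17 21 24 & 73.09 & 1769.18 & 24 & 24.20 & 24\\
 & $V$ 16 17 21 24 24 & 9.292 & 237.94 & 29 & 25.61 & --\\
 & $V$ 16 17 21 23 & 41.48 & 1105.80 & 26 & 26.66 & 26\\
 & $V$ 16 17 21 23 26 & 12.95 & 364.14 & 28 & 28.11 & 28\\
 & $V$ 16 17 21 23 26 28 & 0.1983 & 7.034 & 39 & 35.47 & --\\ \hline
$y_1$ & $V$ 16 & 1411.94 & 22825.00 & 17 & 16.17 & --\\
 & $V$ 15 & 623.24 & 12584.90 & 19 & 20.19 & 19, 20\\
 & $V$ 15 20 & 305.63 & 6232.83 & 21 & 20.39 & --\\
 & $V$ 15 19 & 148.13 & 3557.88 & 22 & 24.02 & {\bf 22}, 23, 24\\
 & $V$ 15 19 24 & 84.70 & 2035.67 & 24 & 24.03 & 24\\
 & $V$ 15 19 24 24 & 21.28 & 513.47 & 27 & 24.13 & --\\
 & $V$ 15 19 23 & 53.25 & 1375.67 & 25 & 25.83 & 25\\
 & $V$ 15 19 23 25 & 10.85 & 315.69 & 29 & 29.09 & 29\\
 & $V$ 15 19 23 25 29 & 2.385 & 70.15 & 33 & 29.41 & --\\ \hline
$y_0$ & $V$ 15 19 22 & 6.194 & 188.70 & 30 & 30.47 & 30\\
 & $V$ 15 19 22 30 & 0.5373 & 19.000 & 36 & 35.36 & --\\ \hline
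\end{tabular}
\end{table}

\begin{example}
Here is the block for $y_0$ in full, in units of $10^{-6}$. For
$w=V\ 15\ 19\ 22$ we have $M\approx6.19398$ and $N\approx188.7014$. Since
$y_0^{29}\approx8.46>M$ and $N/M<31$, the next entry must be $30$. Subtracting
$y_0^{30}\approx5.65672$ and $30y_0^{30}\approx169.7017$ leaves
$M\approx0.53726$ and $N\approx18.9998$. Now $y_0^{35}\approx0.755>M$, so the
next entry is at least $36$. But $N/M<36$, a contradiction.
\end{example}

\begin{prop} \label{prop-fall}
For each pair $(x,w)$ in Table~\ref{tab-3}, no series beginning with $w$ falls
at $x$.
\end{prop}

{\em Proof.} Suppose that such a series exists, and apply
Lemma~\ref{lem-test}(ii) with the listed $s$. In six rows $\sigma<0$, which is
impossible. In the other five, $\sigma<(s-n+1)x^{n-1}$ for the listed $n\le s$.
Since $(s-k)x^k$ decreases in $k$ for $k\le s$, all entries after $w$ are then
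at least $n$, and Lemma~\ref{lem-test}(iii) applies.

These five cases are finished in Table~\ref{tab-4}. There $p$ is the least
integer $\ge n$ such that $v\,p$ is a word and $x^p\le H+\delta$, and the next
entry of the complementary word lies in $[p,\nu]$. For $w=V$ we have
$H<-\delta$ at once. In the other cases every branch ends with $p>\nu$. \qed

\begin{table}[tp]
\small
\caption{Series that fall at $x$: the test of Lemma~\ref{lem-test}(ii).}
\label{tab-3}
\begin{tabular}{|c|l|r|r|r|r|r|r|}
\hline
$x$ & $w$ & $M$ & $N$ & $s$ & $\sigma$ & $n$ & $(s-n+1)x^{n-1}$\\ \hline
$x_5$ & $W$ 17 20 21 & 26.24 & 906.82 & 30 & $-47.47$ & & \\
$x_5$ & $W$ 17 20 22 23 & 0.6497 & 27.94 & 40 & $-0.65$ & & \\
$x_4$ & $W$ 17 19 & 83.31 & 2465.52 & 27 & 23.83 & 27 & 29.28\\
$x_3$ & $W$ 16 & 33.05 & 3394.54 & 30 & $-2331.13$ & & \\
$x_3$ & $V$ & 3068.75 & 63782.64 & 19 & 470.52 & 19 & 726.05\\
$x_3$ & $U$ 5 9 9 & 1507.99 & 33615.55 & 21 & 716.19 & 20 & 971.86\\
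$x_2$ & $V$ 15 & 626.21 & 15252.95 & 23 & 311.15 & 22 & 426.54\\
$x_2$ & $V$ 16 17 20 & 31.10 & 1001.47 & 30 & 0.90 & 30 & 8.52\\
$x_1$ & $V$ 15 19 22 & 6.195 & 234.39 & 34 & $-10.02$ & & \\ \hline
0.668654 & $V$ 16 17 21 23 26 28 & 0.1983 & 10.67 & 40 & $-1.49$ & & \\
0.6684757 & $V$ 15 19 22 30 36 & 0.0325 & 4.48 & 40 & $-1.96$ & & \\ \hline
\end{tabular}
\end{table}

\begin{table}[tp]
\small
\caption{Series that fall at $x$: the complementary words.} \label{tab-4}
\begin{tabular}{|c|l|c|l|r|r|r|r|l|}
\hline
$x$ & $w$ & $n$ & $v$ & $H$ & $K$ & $p$ & $\nu$ & next entry\\ \hline
$x_4$ & $W$ 17 19 & 27 & empty & 35.23 & 975.01 & 27 & 27.68 & 27\\
 & & & 27 & 15.63 & 445.84 & 28 & 28.52 & 28\\
 & & & 27 28 & 2.512 & 78.53 & 32 & 31.26 & --\\ \hline
$x_3$ & $V$ & 19 & empty & $-130.11$ & & & & --\\ \hline
$x_3$ & $U$ 5 9 9 & 20 & empty & 458.78 & 9700.20 & 20 & 21.14 & 20, 21\\
 & & & 21 & 241.12 & 5129.20 & 21 & 21.27 & 21\\
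 & & & 21 21 & 23.45 & 558.20 & 27 & 23.80 & --\\
 & & & 20 & 133.56 & 3195.71 & 23 & 23.93 & 23\\
 & & & 20 23 & 36.06 & 953.18 & 26 & 26.43 & 26\\
 & & & 20 23 26 & 6.828 & 193.19 & 30 & 28.29 & --\\ \hline
$x_2$ & $V$ 15 & 22 & empty & 234.46 & 5418.46 & 22 & 23.11 & 22, 23\\
 & & & 23 & 139.11 & 3225.49 & 23 & 23.19 & 23\\
 & & & 23 23 & 43.76 & 1032.52 & 25 & 23.59 & --\\
 & & & 22 & 91.86 & 2281.27 & 24 & 24.83 & 24\\
 & & & 22 24 & 28.11 & 751.23 & 27 & 26.73 & --\\ \hline
$x_2$ & $V$ 16 17 20 & 30 & empty & 3.283 & 99.38 & 32 & 30.27 & --\\ \hline
\end{tabular}
\end{table}

\medskip

{\em Proof of Theorem~\ref{th-main}.} Let $f\in\Bk$ have a double zero
$r\in(0,y_j]$, where $0\le j\le5$. By Lemma~\ref{lem-convex}, $f$ begins with
the word in $\Lk_6$ and rises at $y_5,\ldots,y_j$. By
Proposition~\ref{prop-rise}, it begins with a word $w\in\Lk_j$. For $j=0$ this
is impossible, so $\alpha_2>y_0$.

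Now let $j\ge1$ and suppose that $r\in I_j$. The word $w$ appears in
Table~\ref{tab-3} next to a point $x_i$, where $i=j$ if $j\le2$, and
$3\le i\le j$ if $j\ge3$. In either case $0\le r-x_i\le7\times10^{-5}$. So $f$
falls at $x_i$ by Lemma~\ref{lem-convex}, contrary to
Proposition~\ref{prop-fall}. Hence $I_j\cap\Om_2=\es$.

It remains to produce double zeros. We apply Corollary~\ref{cor-exist} with
$a=y_j$ and the following data. The last three columns are in units of
$10^{-6}$.

\medskip
\begin{center}
\small
\begin{tabular}{|c|c|l|r|r|r|}
\hline
$a$ & $b$ & $w$ & $N_w(a)$ & $M_w(a)$ & $a^n$\\ \hline
$y_0$ & 0.6684757 & $V$ 15 19 22 30 36 & 0.83 & 0.0325 & 0.50\\
$y_1$ & $x_2$ & $V$ 15 19 23 & 1375.67 & 53.25 & 94.88\\
$y_2$ & 0.668654 & $V$ 16 17 21 23 26 28 & 7.03 & 0.1983 & 12.75\\
$y_3$ & $x_4$ & $W$ 17 19 & 2086.67 & 83.24 & 486.26\\
$y_4$ & $x_5$ & $W$ 17 20 21 & 727.11 & 26.23 & 218.02\\ \hline
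\end{tabular}
\end{center}
\medskip

\noindent
The quantity $28(b-a)^2$ is less than $2\times10^{-12}$ in the first and third
rows, and less than $6\times10^{-7}$ in the others. So (\ref{eq-exist}) holds.
In each row, a series beginning with $w$ begins with a word in $\Lk_{j+1}$ and
with no word in $\Lk_j$. By Proposition~\ref{prop-rise} it does not rise at
$a$, and by Proposition~\ref{prop-fall} it does not fall at $b$. Thus each of
the five intervals $(a,b)$ meets $\Om_2$. The first row completes the proof of
(i), and the third proves (iii). The last four rows give a point of $\Om_2$
between $I_j$ and $I_{j+1}$ for $j=1,\ldots,4$, which proves (ii). \qed

\section{Remaining proof}

{\em Proof of Lemma~\ref{lem-convex}.} Write $f(x)=\sum_{k\ge0}a_kx^k$ with
$a_0=1$. From $rf'(r)-sf(r)=0$ we get, for every $s$,
\begin{equation} \label{eq-pivot}
s=\sum_{k\ge1}(k-s)a_kr^k .
\end{equation}
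For $s=4$ the right-hand side is at most
$$
\varphi(r):=\sum_{k\ge1}|k-4|r^k=3r+2r^2+r^3+\frac{r^5}{(1-r)^2}.
$$
The function $\varphi$ is increasing, and
$$
\varphi(0.649)<3.998,\qquad\varphi(0.652)<4.06,\qquad\varphi(0.67)<4.45 .
$$
Hence $r>0.649$. If $a_1\ne-1$, or $a_2\ne-1$, or $a_3=1$, the bound
$\varphi(r)$ improves by at least $2r^3>0.54$, which contradicts
(\ref{eq-pivot}). So $f$ begins with $1\ 1\ 2\ 2\ 3$.

Next, $(k-5)(k-6)\ge0$ for every integer $k$. Since $f(r)=f'(r)=0$,
$$
r^2f''(r)=\sum_{k\ge0}(k-5)(k-6)a_kr^k
\ \ge\ 60-\sum_{k\ge0}(k-5)(k-6)\,0.67^k\ >\ 5.6 .
$$
Here the last sum equals $2t^2/(1-t)^3-10t/(1-t)^2+30/(1-t)$ at $t=0.67$,
which is $54.367\ldots$. Thus $f''(r)>12$, and (\ref{eq-triv}) gives
$f''>12-506\times0.021>0$ on $J=[0.649,0.67]$. So $f$ is convex on $J$, and in
particular nonnegative there.

We claim that $r>0.652$. Suppose not. Then
$\varphi(r)-r^3<4.06-0.27<4$, which forces $a_3=-1$, so $f$ begins with $U$.
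Since $f(0.67)\ge0$ and $M_U(0.67)<0.2<0.67^4$, the word of $f$ does not
contain $4$; that is, $a_4=1$. Now (\ref{eq-pivot}) with $s=5$ gives
$$
5\le4r+3r^2+2r^3-r^4+\frac{r^6}{(1-r)^2}.
$$
The right-hand side increases with $r$ and is less than $4.9$ at $r=0.652$.
This proves the claim.

If $r\le x\le0.67$, then $36(x-r)\le x$, because $0.652/0.67>35/36$. By
convexity $f'(x)\ge0$ and $0\le f(x)\le(x-r)f'(x)$, so $f$ rises at $x$. If
$r-10^{-4}\le x\le r$, then $x\in J$, so $f'(x)\le0\le f(x)$. Moreover,
$f(x)\le28(r-x)^2<\delta$ by (\ref{eq-triv}). So $f$ falls at $x$. \qed

\end{document}
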